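\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bbm}{\mathbf m}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\hT}{\hat T}
\newcommand{\hW}{\hat W}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
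\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Schurification and imaginary strata of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth described the imaginary semicuspidal algebra $C_d$ of affine ADE type in characteristic zero or greater than $d$. We describe it over the integers, and hence in every characteristic. It is Morita equivalent to an affine zigzag Schur algebra, which is an explicit filtered deformation of the schurification of $Z[z]$, where $Z$ is the zigzag algebra. This proves a conjecture of Davidson, Kujawa and Muth. We then determine the imaginary truncation of a RoCK block of any level, over any core block, as an explicit cyclotomic quotient. In level one and type A this gives a new proof of Turner's conjecture on blocks of symmetric groups, first proved by Evseev and Kleshchev.
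\end{abstract}

\maketitle

\section{Introduction}

Turner \cite{T} proposed local models for blocks of symmetric groups with non-abelian defect groups, and Evseev and Kleshchev \cite{EK1,EK2} proved that RoCK blocks are Morita equivalent to these models. Kleshchev and Muth \cite{KM1,KM2,KM3} made Turner's construction into a general procedure, {\em schurification}, under which the models come from the zigzag algebra $Z$. Up to Morita equivalence, a RoCK block of weight $d$ is a finite dimensional quotient of a more basic object, the {\em imaginary semicuspidal algebra} $C_d$.

The algebras $C_d$ are the main building blocks of KLR algebras of affine ADE type. These KLR algebras are stratified \cite{McN,KM5,Mu1}, their real strata are polynomial algebras, and their imaginary strata are the $C_d$. In characteristic $p=0$ or $p>d$, the algebra $C_d$ is Morita equivalent to an affine zigzag algebra \cite{KM4}. This fails for $0<p\le d$, the range corresponding to non-abelian defect. In that range $C_d$ has been determined only in type ${\tt A}_1^{(1)}$, by Maksimau and Minets \cite{MM1,MM2}, using the geometry of the Kronecker quiver. For the other types, Davidson, Kujawa and Muth conjectured a description by affine webs \cite[Conjecture 1.6.1]{DKM}. See \cite[Conjecture 8.3]{LM} for a related prediction.

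Our main result, Theorem~\ref{TMain}, proves the conjecture of \cite{DKM} in all the remaining types. {\em Over $\Z$, the algebra $C_d$ is graded Morita equivalent to the affine zigzag Schur algebra $\hT(d)$ of Definition~\ref{DT}, compatibly with induction.} Moreover, $\hT(d)$ has an explicit basis and is a filtered deformation of the schurification of $Z[z]$. We work with a balanced convex preorder. Over an algebraically closed field, reflection functors reduce any other convex preorder to this case \cite[\S\S1.2, 1.6]{Mu2}. So, for the standard choice of parameters, all strata of all KLR algebras of affine ADE type are now known in all characteristics.

We then turn to cyclotomic KLR algebras of any level $\ell$, which in type A include the blocks of Ariki--Koike algebras. Each is derived equivalent to a core block $R^\La_\omega$ or to a RoCK block $R^\La_{\omega+d\de}$ lying over one, cf.\ \cite{W,MNSS}. Theorem~\ref{TRoCK} shows that {\em the truncation $1_{\omega,d\de}R^\La_{\omega+d\de}1_{\omega,d\de}$ is Morita equivalent to an explicit quotient of $R^\La_\omega\otimes\hT(d)$}. This quotient deforms the tensor product of the core block with the schurification of $Z[z]/(z^\ell)$. For $\ell>1$ the truncation need not see every simple module of the block. For $\ell=1$ it does, and we recover the theorem of \cite{EK2}.

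We start from the affine zigzag theorem of \cite{KM4}, and we use the Gelfand--Graev idempotents of \cite{KM6,EK2}. The main difficulty is to find the endomorphism ring of a single Gelfand--Graev module over $\Z$. In type ${\tt A}_1^{(1)}$ this is a ring of tautological classes \cite{MM1}. We show by a count that it has no torsion in the degrees where its generators lie. One identity, which can therefore be checked over $\Q$, then determines the whole ring, see Proposition~\ref{POne}.

\section{Affine zigzag Schur algebras}

All algebras and modules are graded and defined over $\Z$, and a subscript $\Q$ or $\F_p$ denotes extension of scalars. Simple modules are counted up to isomorphism and degree shift. We fix a Dynkin diagram of type ADE with vertex set $J$, where $|J|\ge2$. We also fix signs $\zeta_j$ $(j\in J)$ with $\zeta_j=-\zeta_k$ whenever $j$ and $k$ are adjacent. The set of $J$-multipartitions of $d$ is denoted $\mathcal P_d$.

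\subsection{Affine zigzag algebras}

The zigzag algebra $Z$ has a basis consisting of orthogonal idempotents $e_j$, elements $a_{jk}\in e_jZe_k$ of degree $1$ for adjacent $j,k$, and elements $ce_j$ of degree $2$, where $c$ is central. We have $a_{jk}a_{kj}=ce_j$, and all other products of two basis elements of positive degree vanish. Put $A:=Z[z]$ with $\deg z=2$, and $A_\ell:=A/(z^\ell)$.

The {\em affine zigzag algebra} $\hW_d$ of \cite{KM4} is generated by $A^{\otimes d}$ and $\Si_d$. The group $\Si_d$ permutes the factors of $Z^{\otimes d}$, and
$$
s_rz_t-z_{s_r(t)}s_r=(\de_{t,r}-\de_{t,r+1})\Delta_{r,r+1},
$$
where $\Delta=\sum_j(ce_j\otimes e_j+e_j\otimes ce_j)+\sum_{j,k}a_{jk}\otimes a_{kj}$. Numerical subscripts on $z$, $c$ and $\Delta$ indicate tensor factors. By \cite[Theorem B]{KM4}, we have $\hW_d=A^{\otimes d}\otimes\Z\Si_d$ as a $\Z$-module, and $g^{\otimes d}$ is central in $\hW_d$ for every polynomial $g$ in $z$ and $c$. We filter $\hW_d$ by the total degree in the $z_r$, so that $\gr\hW_d=A\wr\Si_d$. {\em Leading terms} always refer to this filtration. The following rules define automorphisms of all the $\hW_d$, the generators not mentioned being fixed:
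\begin{equation}\label{EAut}
\begin{aligned}
&{\rm(a)}\ \ z\mapsto z+\textstyle\sum_jt_jce_j\quad(t_j\in\Z);\qquad
{\rm(b)}\ \ z\mapsto-z,\ s_r\mapsto-s_r;\\
&{\rm(c)}\ \ a_{jk}\mapsto\zeta_ja_{jk},\ c\mapsto-c,\ s_r\mapsto-s_r.
\end{aligned}
\end{equation}

\subsection{Definition and first properties}

A {\em coloured composition} of $d$ is a sequence $\la=(j_1^{(\la_1)},\dots,j_n^{(\la_n)})$ with $j_r\in J$, $\la_r\ge1$ and $\sum\la_r=d$. We call its entries {\em strands}. Define idempotents
$$
f_j^{(m)}:=\frac1{m!}\sum_{w\in\Si_m}\zeta_j^{l(w)}w\,e_j^{\otimes m},\qquad
f_\la:=f_{j_1}^{(\la_1)}\otimes\dots\otimes f_{j_n}^{(\la_n)}\in\hW_{d,\Q}.
$$
Let $U(d):=\bigoplus_{\la,\mu}f_\la\hW_{d,\Q}f_\mu$, with matrix multiplication. We refer to a summand by its {\em position} $(\la,\mu)$, and write $f_\la$ also for the identity element in position $(\la,\la)$. Concatenation gives maps $\otimes:U(d)\otimes U(d')\to U(d+d')$. For a composition $\nu$ of $m$, put $j^\nu:=(j^{(\nu_1)},j^{(\nu_2)},\dots)$, omitting zero parts. We single out the following elements:
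\begin{itemize}
\item the {\em split} $S_\nu:=f_j^{(m)}$, in position $(j^\nu,j^{(m)})$;
\item the {\em merge} $M_\nu:=\frac{m!}{\nu_1!\nu_2!\cdots}f_j^{(m)}$, in position $(j^{(m)},j^\nu)$;
\item the {\em crossing} $w(f_j^{(m)}\otimes f_k^{(n)})$, in position $((k^{(n)},j^{(m)}),(j^{(m)},k^{(n)}))$, where $w$ is the block transposition;
\item the {\em dot} $z^{[m]}:=z_1\cdots z_mf_j^{(m)}$, in position $(j^{(m)},j^{(m)})$.
\end{itemize}

\begin{Definition}\label{DT}
The {\em affine zigzag Schur algebras} $\hT(d)\subseteq U(d)$ form the smallest family of unital subrings which is closed under $\otimes$ and contains all $f_\la$, all splits, merges, crossings and dots, and $Z\subseteq U(1)$.
\end{Definition}

\begin{Remark}\label{RWeb}
One usually regards $Z$ as a superalgebra with the $a_{jk}$ odd. The parity of $e_jZe_k$ is determined by $\zeta_j\zeta_k$, so the sign rule can be traded for the signs in $f_j^{(m)}$, as in \cite[\S7]{EK1}. With this translation, the elements above are the generators of the affine zigzag web category of \cite{DKM}. That category has free morphism spaces by the basis theorem of \cite{DKM}. So it embeds in its rational form, where thin strands give $\hW_{d,\Q}$ and thick strands are the images of the symmetrizers. Hence its morphism spaces are the components of the $\hT(d)$.
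\end{Remark}

A superscript $0$ denotes the component of degree zero.

\begin{Lemma}\label{LZero}
The component of $\hT(d)^0$ in position $(\la,\mu)$ is $f_\la\hW_{d,\Q}f_\mu\cap\hW_d^0f_\mu$. The rings $\hT(d)^0$ are generated, using products and $\otimes$, by the $f_\la$, the splits, the merges, and the crossings with $j\ne k$. Over any field, $\hT(d)$ has $|\mathcal P_d|$ simple modules.
\end{Lemma}
\begin{proof}
The intersection is $\operatorname{Hom}_{\hW_d^0}(\hW_d^0f_\la,\hW_d^0f_\mu)$, acting by right multiplication. These spaces are closed under products and $\otimes$, and they contain the generators of degree zero.

Conversely, crossings are invertible, so we may assume that the strands of $\la$ and $\mu$ are sorted by colour. The Hom space is then zero, or a tensor product over $j\in J$ of Hom spaces between Young permutation modules for groups $\Si_{d_j}$. These are weight spaces of integral Schur algebras. Such an algebra is generated by its weight idempotents and the divided powers of the Chevalley generators \cite{DG}. On a weight space, each divided power is a product of a merge and a split.

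This also shows that $\hT(d)^0$ is Morita equivalent to the direct sum, over all $(d_j)$ with sum $d$, of the tensor products $\bigotimes_jS(d_j,d_j)$ of Schur algebras. The last claim follows since $\hT(d)$ is non-negatively graded.
\end{proof}

\subsection{Standard elements}

Given elements $b_r$ in positions $(j^{(\nu_r)},k^{(\nu_r)})$, put
$$
b_1*\dots*b_n:=M_\nu(b_1\otimes\dots\otimes b_n)S_\nu .
$$
This product is associative. For $m\ge1$, we define a set $\mathcal B_{jk}^m\subseteq\hT(m)$ of {\em labels}. It is empty if $j,k$ are distinct and non-adjacent. If they are adjacent, it consists of the elements
$$
a_{jk}z^{n_1}*\dots*a_{jk}z^{n_m}\qquad(n_1>\dots>n_m\ge0).
$$
If $j=k$, it consists of the elements of colour $j$
\begin{equation}\label{ELabel}
cz^{n_1}*\dots*cz^{n_t}*(z^{[m_1]})^{l_1}*\dots*(z^{[m_v]})^{l_v},
\end{equation}
where $n_1\ge\dots\ge n_t\ge0$, $l_1>\dots>l_v\ge0$, all $m_r\ge1$, and $t+\sum m_r=m$.

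Let $\la=(j_r^{(\la_r)})_r$ and $\mu=(k_s^{(\mu_s)})_s$. Take a matrix $\bbm=(m_{rs})$ over $\Z_{\ge0}$ with row sums $\la_r$ and column sums $\mu_s$, and a label $b_{rs}\in\mathcal B^{m_{rs}}_{j_rk_s}$ for each non-zero entry. The corresponding {\em standard element} is
\begin{equation}\label{EEta}
\eta=M\,w_\bbm\,\big(\textstyle\bigotimes b_{rs}\big)\,S\in\hT(d).
\end{equation}
Here $S$ splits the strands of $\mu$ according to the columns of $\bbm$, and the tensor product is taken in column order. The product of crossings $w_\bbm$ passes from column order to row order, and $M$ merges each row.

\begin{Lemma}\label{LLead}
The leading terms of the standard elements form a $\Q$-basis of $\gr U(d)$. Their $\Z$-span $T^A(d)$ is a subring containing $\hT(d)^0$.
\end{Lemma}
\begin{proof}
The module $(A\wr\Si_d)f_\mu$ has a basis of elements $bwf_\mu$, where $b$ is a tensor product of elements $e_jz^n$, $a_{jk}z^n$, $ce_jz^n$. Those with left colours $\la$ are permuted up to sign by the Young subgroup $\Si_\la$. An orbit is given by a matrix $\bbm$ together with a multiset of $m_{rs}$ basis elements of $e_{j_r}Ae_{k_s}$ for each $(r,s)$. It supports a signed orbit sum fixed by $f_\la$ exactly when no multiset repeats an element $a_{jk}z^n$. These sums form a basis of $f_\la(A\wr\Si_d)_\Q f_\mu$.

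The leading term of $\eta$ is the corresponding signed orbit sum, multiplied by the factorials of the multiplicities of the elements $ce_jz^n$ in the multisets. This gives the first claim, and by Lemma~\ref{LZero} it gives $\hT(d)^0\subseteq T^A(d)$. These rescaled orbit sums are the defining basis of the schurification $T^A_{\mathfrak a}(n,d)$, where $n\ge d$ and $\mathfrak a$ is spanned by the $e_jz^r$. Here we realize the generalized Schur algebra on permutation modules as in \cite[\S\S5, 7]{EK1}. Their span is closed under multiplication by \cite[\S3]{KM2}.
\end{proof}

Thus $T^A(d)$ differs from $T^A_{\mathfrak a}(n,d)$ only by repetition of equivalent idempotents. Its image $T^{A_\ell}(d)$ modulo $z^\ell$ is, in the same sense, the schurification of $A_\ell$. This image has a basis indexed by the {\em $\ell$-bounded} standard elements, meaning those whose labels have all exponents $n_r,l_r$ less than $\ell$. For $\ell=1$ we get the algebra $T^Z(d)$, which is Morita equivalent to Turner's double \cite{EK1,KM2}.

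\begin{Lemma}\label{LSeries}
As power series in $u^{-1}$, we have
$$
f_j^{(m)}+\frac{\zeta_jce_j}{u-z}*f_j^{(m-1)}=\prod_{r=1}^m\Big(1+\frac{\zeta_jc_r}{u-z_r}\Big)f_j^{(m)}.
$$
\end{Lemma}
\begin{proof}
Write $f=f_j^{(m)}$, $g_r=\zeta_jc_r/(u-z_r)$ and $\tilde s_r=\zeta_js_r$. On $e_j^{\otimes m}$ we have $\Delta_{r,r+1}=c_r+c_{r+1}$. Since $c^2=0$, the relations give $\tilde s_rg_rf=g_{r+1}(1+g_r)f$. Hence the $*$-product equals
$$
\sum_{r=1}^m\tilde s_{r-1}\cdots\tilde s_1g_1f=\sum_{r=1}^mg_r\prod_{t<r}(1+g_t)f,
$$
and this sum telescopes.
\end{proof}

\section{Semicuspidal algebras}

\subsection{KLR algebras}

Let $I=J\sqcup\{0\}$ be the vertex set of the extended diagram. We have the simple roots $\al_i$, the monoid $Q_+$ that they generate, and the null root $\de$, of height $h$. The form $(\cdot,\cdot)$ on the root lattice is positive semidefinite with radical $\Z\de$. We denote by $\Phi'_+$ the set of positive roots of the finite root system.

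For $\theta\in Q_+$, let $R_\theta$ be the KLR algebra as in \cite[\S2.4]{KM4}, with generators $1_\bi,y_r,\psi_r$. In particular, $\psi_r^21_\bi$ is $\pm(y_r-y_{r+1})1_\bi$ if $i_r,i_{r+1}$ are adjacent, and $1_\bi$ if they are orthogonal. We write $1_{\theta_1,\dots,\theta_n}$ for the identity of a parabolic subalgebra and $\circ$ for induction. The nilHecke algebra $R_{m\al_i}$ is the endomorphism algebra of $\Z[y_1,\dots,y_m]$ over the ring ${\rm Sym}_m$ of symmetric polynomials. It is a matrix algebra over ${\rm Sym}_m$.

We use the basis theorem and the Mackey filtration \cite[Theorem 2.5, Proposition 2.18]{KL}, which hold over $\Z$. The bimodule $1_{\theta_1,\theta_2,\dots}R_\theta1_{\theta'_1,\theta'_2,\dots}$ has a filtration with one layer for each matrix $(\ga_{rs})$ over $Q_+$ with row sums $\theta_r$ and column sums $\theta'_s$. The layer is generated by $\psi_w$, where $w$ permutes the blocks $\ga_{rs}$ from column order to row order. In the layer, $\psi_w$ intertwines the two actions of $\bigotimes R_{\ga_{rs}}$.

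Put $\Phi^>:=\{\al+n\de\mid\al\in\Phi'_+,\ n\ge0\}$. Let $K$ be the monoid generated by the other positive roots, namely $n\de$ and $n\de-\al$ for $n\ge1$ and $\al\in\Phi'_+$. By the triangle inequality,
\begin{equation}\label{ENorm}
(\ga,\ga)\le2m^2\quad\text{if $\ga\in K$ has $\al_0$-coefficient $m$.}
\end{equation}
Fix an additive real function $\varphi$ on the root lattice, with kernel $\Z\de$ and with $\varphi(\al_j)>0$ for $j\in J$. Then $\varphi>0$ on $\Phi^>$ and $\varphi\le0$ on $K$. Define
$$
\bar R_\theta:=R_\theta/(1_{\ga,\theta-\ga}\mid\ga\in\Phi^>),\qquad C_d:=\bar R_{d\de}.
$$

\begin{Lemma}\label{LCone}
If $1_{\ga,\theta-\ga}\ne0$ in $\bar R_\theta$, then $\ga\in K$.
\end{Lemma}
\begin{proof}
The homogeneous components of $\bar R_\theta$ are finitely generated abelian groups. So the idempotent acts non-trivially on a simple $\bar R_\theta$-module $L$ over some $\F_p$. Let $L'$ be a simple $R_\ga$-submodule of $1_{\ga,\theta-\ga}L$. Choose a convex preorder in which $\Phi^>$ is the set of roots $\succ\de$. By the cuspidal decomposition \cite{K}, there are positive roots $\be_1\succeq\dots\succeq\be_n$ with $1_{\be_1,\dots,\be_n}L'\ne0$. Then $\be_1\notin\Phi^>$, so all $\be_r$ lie in $K$.
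\end{proof}

By the lemma, $C_d$ is the imaginary semicuspidal algebra of \cite{McN,KM4} for a balanced preorder. It is also the quotient of $R_{d\de}$ by the idempotents $1_{\ga,d\de-\ga}$ with $\varphi(\ga)>0$. It follows that we have homomorphisms $\otimes:C_m\otimes C_n\to C_{m+n}$, and that the induction product of a $C_m$-module and a $C_n$-module is a $C_{m+n}$-module.

\subsection{Paths}

A {\em path} is a word $i_1\cdots i_t$ with $i_1=0$ such that each $\be_r:=\al_{i_1}+\dots+\al_{i_r}$ is either $\de$ or of the form $\de-\al$ with $\al\in\Phi'_+$. Thus
\begin{equation}\label{EPath}
(\be_{r-1},\al_{i_r})=-1\quad(1<r<h),\qquad(\be_{h-1},\al_{i_h})=-2.
\end{equation}
Every root $\be=\de-\al$ with $\al\in\Phi'_+$ is the content of a path, and any two such paths differ by swaps of neighbouring orthogonal letters. Indeed, if their last letters $i,i'$ differ, then $(\al,\al_i+\al_{i'})=-2$. So $\al_i+\al_{i'}$ is not a root, while $\al+\al_i+\al_{i'}$ is one, and we conclude by induction.

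For each $j\in J$, fix a path $\bi^j$ of content $\de$ ending in $j$, and put $e:=\sum_j1_{\bi^j}\in C_1$. Then $C_de^{\otimes d}=(C_1e)^{\circ d}$ is the module $\Delta_\de^{\circ d}$ of \cite{KM4}. We quote the following from \cite[Theorem A, \S1, \S2.6]{KM4}. The compatibility with $\otimes$ is part of the construction of the isomorphisms.

\begin{Theorem}\label{TKM}
There are isomorphisms of graded rings $\hW_d\cong e^{\otimes d}C_de^{\otimes d}$, compatible with $\otimes$, such that $e_j\mapsto1_{\bi^j}$. The idempotent $e^{\otimes d}$ generates $C_{d,\Q}$ as a two-sided ideal. Over any field, $C_d$ has $|\mathcal P_d|$ simple modules.
\end{Theorem}

For each $m$, fix a primitive homogeneous idempotent in the nilHecke algebra of rank $m$. If $\bi^j=i_1\cdots i_h$, let $\eps_j^{(m)}\in C_m$ be obtained by placing this idempotent on each of the $h$ groups of the word $i_1^m\cdots i_h^m$. Another choice of $\bi^j$ gives an equivalent idempotent, by crossing orthogonal groups. Put
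$$
E_{jk}^m:=\eps_j^{(m)}C_m\eps_k^{(m)}.
$$

\begin{Lemma}\label{LGen}
Let $i_1\cdots i_t$ be a path, and let $\eps\in\bar R_{m\be_t}$ be the idempotent of the word $i_1^m\cdots i_t^m$. Let $X_r(u)$ be the product of $u-y_n$ over the positions $n$ in the $r$th group.
\begin{enumerate}
\item[(i)] The ring $\eps\bar R_{m\be_t}\eps$ is the image of $\bigotimes_rR_{m\al_{i_r}}$, and in it $X_r=X_1$ for all $r<h$. In particular, $E_{jj}^m$ is a commutative ring generated by the coefficients of $X:=X_1$ and $Y:=X_h$.
\item[(ii)] If $j,k$ are distinct and non-adjacent, then $E_{jk}^m=0$.
\item[(iii)] If $j,k$ are adjacent, then $X$ and $Y$ act in the same way on $E_{jk}^m$, which is generated over their coefficients by one element of degree $m^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Apply the Mackey filtration with $(m\be_{t-1},m\al_{i_t})$ on both sides. A layer other than the identity layer has $\ga_{11}=m\be_{t-1}-n\al_{i_t}$ with $n>0$. By (\ref{ENorm}) and (\ref{EPath}), $\ga_{11}\notin K$, so this layer vanishes in $\bar R_{m\be_t}$. The first claim follows by induction on $t$.

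Let $1<r<h$, and let $s<r$ be maximal with $(\al_{i_s},\al_{i_r})\ne0$. Then $(\be_s,\al_{i_r})=-1$, whereas $(\be_s,\al_{i_s})>0$. So $i_s$ and $i_r$ are adjacent, and $(\be_{s-1},\al_{i_r})=0$, where $\be_0:=0$. By (\ref{ENorm}), $m\be_{s-1}+\al_{i_r}\notin K$. Let $n$ be the first position in group $r$. Moving that letter to the left of group $s$ and back gives $X_s(y_n)\eps=0$. Hence $(X_s-X_r)(y_n)$ lies in the kernel of the map from $\bigotimes R_{m\al_{i_r}}$. An ideal of a matrix algebra contains the matrix entries of its elements, and $1,y_n,\dots,y_n^{m-1}$ are part of a basis of the polynomials over the symmetric polynomials. So the coefficients of $X_s-X_r$ lie in the kernel. Now use induction on $r$.

(ii) Use $(m\de-m\al_j,m\al_j)$ and $(m\de-m\al_k,m\al_k)$. The only layer has $\ga_{11}=m(\de-\al_j-\al_k)$, which is not in $K$ by (\ref{ENorm}).

(iii) Put $\be=\de-\al_j-\al_k$. We may take $\bi^j=\bi kj$ and $\bi^k=\bi jk$ for a path $\bi$ of content $\be$. Use $(m\be,m\al_j+m\al_k)$ on both sides. Since $(\be,\al_j)=(\be,\al_k)=-1$, only the identity layer survives, as in (i). So $E_{jk}^m$ is generated, over the symmetric polynomials in the groups, by the element which crosses the last two groups. This element has degree $m^2$, and polynomials slide through it. Each of the last two groups is in place $h-1$ in one of the two words. By (i), the polynomials of all groups therefore act as $X$.
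\end{proof}

We identify $\hW_d$ with $e^{\otimes d}C_de^{\otimes d}$. Put $x:=y_1e$ and $y:=y_he$ in $A=eC_1e$. By Lemma~\ref{LGen} with $m=1$, the elements $xe_j,ye_j$ span $\Z ze_j\oplus\Z ce_j$. Moreover, $a_{jk}\Z[z]$ is a cyclic $\Z[x]$-module on which $y=x$. Hence $xe_j\in\pm ze_j+\Z ce_j$ and $(y-x)e_j=\pm ce_j$. The first sign does not depend on $j$, because $x$ is central. After twisting by (\ref{EAut})(a),(b), we may assume that
\begin{equation}\label{EXY}
x=z,\qquad ye_j=(z+\kappa_j\zeta_jc)e_j\quad\text{for some }\kappa_j\in\{\pm1\}.
\end{equation}
We will see in Lemma~\ref{LSign} that $\kappa_j=1$.

\section{Semicuspidal algebras versus affine zigzag Schur algebras}

For a coloured composition $\la$, let $\eps_\la$ be the tensor product of the $\eps_{j_r}^{(\la_r)}$. In this section we identify $\hT(d)$ with
$$
P(d):=\bigoplus_{\la,\mu}\eps_\la C_d\eps_\mu .
$$
We do not assume that $C_d$ is torsion-free.

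\subsection{Splits and merges}

For a composition $\nu$ of $m$, write $1_\nu:=1_{\nu_1\de,\nu_2\de,\dots}$ and $C_\nu:=\bigotimes_rC_{\nu_r}$.

\begin{Lemma}\label{LRes}
There are homogeneous elements $\sS_\nu\in\eps_{j^\nu}C_m\eps_j^{(m)}$ and $\sM_\nu\in\eps_j^{(m)}C_m\eps_{j^\nu}$ such that
$$
1_\nu C_m\eps_j^{(m)}=C_\nu\sS_\nu\qquad\text{and}\qquad\eps_j^{(m)}C_m1_\nu=\sM_\nu C_\nu.
$$
\end{Lemma}
\begin{proof}
By symmetry and iteration, it is enough to find $\sS_\nu$ for $\nu=(n,n')$. Let $\bi^j=i_1\cdots i_h$. Up to shift, $C_m\eps_j^{(m)}$ is a quotient of the induction product of the polynomial modules for the $R_{m\al_{i_r}}$. A polynomial module restricts to a tensor product of polynomial modules. So $1_\nu C_m\eps_j^{(m)}$ has a filtration by $C_\nu$-modules with cyclic layers, indexed by the tuples $(n_r)$ with $0\le n_r\le m$ and $\sum n_r\al_{i_r}=n\de$. The generator of a layer is fixed by the product of our nilHecke idempotents on the words
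$$
i_1^{n_1}\cdots i_h^{n_h}\qquad\text{and}\qquad i_1^{m-n_1}\cdots i_h^{m-n_h}.
$$
Suppose that the layer is non-zero. For $r<h$, let $\ga$ and $\ga'$ be the contents of the first $r$ groups of the two words. They lie in $K$, they have $\al_0$-coefficients $n$ and $n'$, and their sum is $m\be_r$. By (\ref{ENorm}), equality holds in the triangle inequality for $\ga+\ga'$, and $\ga=n\be_r$. Hence all $n_r=n$, so there is at most one non-zero layer.
\end{proof}

Write $\sigma_j^{(m)}:=\sS_{(1^m)}$, with $\sigma_j^{(1)}=e_j$, and let $\sigma_\la$ be the tensor product of the $\sigma_{j_r}^{(\la_r)}$.

\begin{Lemma}\label{LFree}
The map $(Ae_j)^{\otimes m}\to e^{\otimes m}C_m\eps_j^{(m)}$, $b\mapsto b\sigma_j^{(m)}$, is bijective, and so is its analogue for $\sM_{(1^m)}$. After a twist by {\rm(\ref{EAut})(c)} if necessary, there are elements $\sigma_\la^-\in\eps_\la C_{d,\Q}f_\la$ with $\sigma_\la\sigma_\la^-=f_\la$ and $\sigma_\la^-\sigma_\la=\eps_\la$.
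\end{Lemma}
\begin{proof}
Put $\sigma=\sigma_j^{(m)}$ and $L=e^{\otimes m}C_m\eps_j^{(m)}$. The map is onto by Lemma~\ref{LRes}. The word $i_1^m\cdots i_h^m$ occurs in $(C_{1,\Q}e_j)^{\circ m}$, so $\eps_j^{(m)}\ne0$ in $C_{m,\Q}$. By Theorem~\ref{TKM}, $L_\Q$ is a non-zero projective $\hW_{m,\Q}$-module. It is therefore projective over $A_\Q^{\otimes m}$. Since $(A_\Q e_j)^{\otimes m}$ is indecomposable, our map is bijective over $\Q$. Its source is torsion-free, so it is bijective over $\Z$. The other side is symmetric.

Now $\Si_m$ acts on the lowest component $\Z\sigma$ of $L$, so all $s_r$ act by a common sign $\zeta'_j$. This sign does not depend on $m\ge2$, since $(\sigma_j^{(2)}\otimes1)\sS_{(2,1^{m-2})}$ also generates $L$ and so equals $\pm\sigma$. For the moment, define $f=f_j^{(m)}$ using $\zeta_j'$. Right multiplication by $\sigma$ is an isomorphism $\hW_{m,\Q}f\to L_\Q$. By Theorem~\ref{TKM}, it is then an isomorphism $C_{m,\Q}f\to C_{m,\Q}\eps_j^{(m)}$. The inverse gives $\sigma^-$, and tensor products give $\sigma_\la^-$.

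Suppose that $\zeta'_j=\zeta'_k$ for adjacent $j,k$. Then $a_{jk}^{\otimes2}$ and $a_{kj}^{\otimes2}$ give non-zero elements of $E^2_{jk,\Q}$ and $E^2_{kj,\Q}$ whose degrees add up to $4$. By Lemma~\ref{LGen}(iii), the sum is at least $8$. This contradiction shows that $\zeta'=\pm\zeta$. The twist (\ref{EAut})(c) changes $\zeta'$ to $-\zeta'$ and fixes $z$.
\end{proof}

We regrade $P(d)$ by shifting the modules $C_d\eps_\la$ so that all $\sigma_\la$ have degree zero. We obtain graded ring homomorphisms
$$
\Theta:P(d)\to U(d),\qquad b\mapsto\sigma_\la b\,\sigma_\mu^-\quad(b\in\eps_\la C_d\eps_\mu).
$$
They are compatible with $\otimes$ and become isomorphisms over $\Q$.

By Lemmas~\ref{LGen}(i) and \ref{LRes}, the lowest component of $\eps_{j^\nu}C_m\eps_j^{(m)}$ is $\Z\sS_\nu$. It is infinite cyclic, because $\Theta_\Q$ is an isomorphism. So $\sS_\nu$ is unique up to sign, and splitting in stages gives $\pm\sS_\nu$. The same holds for $\sM_\nu$.

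\begin{Lemma}\label{LSM}
The signs can be chosen so that $\Theta(\sS_\nu)=S_\nu$ and $\Theta(\sM_\nu)=M_\nu$.
\end{Lemma}
\begin{proof}
Splitting and merging in stages reduces us to $\nu=(1^m)$, where the first equality holds by definition. The element $\Theta(\sM_\nu)=\sS_\nu\sM_\nu\in\hW_m$ spans the lowest component of $f_j^{(m)}\hW_{m,\Q}$. So it equals $\rho\,m!f_j^{(m)}$ for an integer $\rho$. Suppose that a prime $p$ divides $\rho$. By Lemma~\ref{LRes},
$$
e_j^{\otimes m}C_{m,\F_p}\,\eps_j^{(m)}\,C_{m,\F_p}e_j^{\otimes m}=0.
$$
Let $w$ reverse the order of the $m$ blocks of the word $\bi^j\cdots\bi^j$. The shuffle of these blocks into $i_1^m\cdots i_h^m$ inverts only pairs from different blocks, and $w$ inverts all such pairs. So, for a suitable reduced expression, $\psi_we_j^{\otimes m}$ factors through the word $i_1^m\cdots i_h^m$. The idempotent of this word lies in the ideal generated by $\eps_j^{(m)}$, so $\psi_we_j^{\otimes m}=0$ in $C_{m,\F_p}$. But $w$ is a minimal coset representative, so $\psi_w$ does not kill the generator of $(C_{1,\F_p}e_j)^{\circ m}$. Hence $\rho=\pm1$.
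\end{proof}

We can now define $*$ on the spaces $E^m_{jk}$ using $\sM_\nu$ and $\sS_\nu$. It is associative, and $\Theta$ preserves it.

\subsection{One strand}

We first claim that in $E^m_{jj}$,
\begin{equation}\label{EThXY}
\Theta(X)=\prod_{r=1}^m(u-z_r)f_j^{(m)},\qquad
\Theta(Y)=\prod_{r=1}^m(u-z_r-\kappa_j\zeta_jc_r)f_j^{(m)}.
\end{equation}
For $i\in I$, let $D_i(u)\in C_m[u]$ act on each word as the product of $u-y_n$ over the positions $n$ of the letter $i$. It is central, so $\Theta(D_i\eps_j^{(m)})=D_if_j^{(m)}$. By Lemma~\ref{LGen}(i), we have $D_0\eps_j^{(m)}=X$ and $D_j\eps_j^{(m)}=X^{t-1}Y$, where $j$ occurs $t$ times in $\bi^j$. On $e_j^{\otimes m}$, each $D_i$ is the $m$th tensor power of the corresponding expression for $m=1$. The claim now follows from (\ref{EXY}), since $X$ is monic.

\begin{Proposition}\label{POne}
The map $\Theta$ sends $E_{jk}^m$ isomorphically onto the $\Z$-span of $\mathcal B_{jk}^m$.
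\end{Proposition}
\begin{proof}
By Lemma~\ref{LSM} and (\ref{EThXY}), the labels lie in the image. By Lemma~\ref{LGen}(ii), there are two cases to consider.

Let $j,k$ be adjacent. By Lemma~\ref{LFree}, each element of the image has the form $a_{jk}^{\otimes m}g\,f_k^{(m)}$ with $g\in\Z[z_1,\dots,z_m]$. It is fixed on the left by $f_j^{(m)}$. Since $ca_{jk}=0$ and $\zeta_j=-\zeta_k$, this says that $g$ is alternating. So the element is an integral combination of labels. The image is thus a faithful module over ${\rm Sym}_m$, which acts through the coefficients of $X$. The source is cyclic by Lemma~\ref{LGen}(iii), so the map is injective.

Let $j=k$, and write $E^m=E^m_{jj}$. By Lemma~\ref{LGen}(i), there is a surjection ${\rm Sym}_m\otimes{\rm Sym}_m\to E^m$. For $n\le m$, the rank of the source in degree $2n$ is the number of bipartitions of $n$. By Lemma~\ref{LLead}, the dimension of $E^m_\Q$ in degree $2n$ is the number of $m$-element multisets of total degree $2n$ taken from $\{z^r,cz^r\mid r\ge0\}$. This set has one element of degree zero and two in each positive even degree. So for $n\le m$ the dimension is also the number of bipartitions of $n$. Therefore
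\begin{equation}\label{EStable}
\text{$E^m$ is torsion-free in degrees at most $2m$.}
\end{equation}

The subgroup $\mathcal J:=c\Z[z]e_j*E^{m-1}$ is an ideal of $E^m$, because Lemma~\ref{LRes} gives $\sS_{(1,m-1)}E^m\subseteq(E^1\otimes E^{m-1})\sS_{(1,m-1)}$. Consider the series
$$
G:=\eps_j^{(m)}+\frac{\zeta_jce_j}{u-z}*\eps_j^{(m-1)},
$$
which is $1$ modulo $\mathcal J$. By Lemma~\ref{LSeries} and (\ref{EThXY}), we have $\Theta(Y)=\Theta(XG^{-\kappa_j})$. The coefficients of $u^m,\dots,u^0$ have degree at most $2m$. By (\ref{EStable}), these coefficients of $Y$ and $XG^{-\kappa_j}$ are already equal in $E^m$. So $Y\equiv X$ modulo $\mathcal J$, and $E^m$ is the sum of $\mathcal J$ and the subring generated by the coefficients of $X$.

By induction on $m$, the group $E^m$ is now spanned by the elements
\begin{equation}\label{ESpan}
cz^{n_1}*\dots*cz^{n_t}*g\qquad(0\le t\le m),
\end{equation}
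where $g\in E^{m-t}$ is a monomial symmetric polynomial, evaluated on the first group. We may assume that $n_1\ge\dots\ge n_t$. Indeed, $s_r$ acts by $\zeta_j$ on both $\sS_{(1^t)}$ and $\sM_{(1^t)}$, and conjugation by $s_1$ swaps the factors of $ce_jz^n\otimes ce_jz^{n'}$ because $c^2=0$.

The images of the elements (\ref{ESpan}) have the same leading terms as the labels (\ref{ELabel}). These leading terms are linearly independent by Lemma~\ref{LLead}. So the elements (\ref{ESpan}) form a basis of $E^m$, and $\Theta$ is injective on $E^m$. The labels lie in $\Theta(E^m)$ and are unitriangular with respect to the image of this basis. Hence they form a basis too.
\end{proof}

\subsection{Morita equivalence}

By Proposition~\ref{POne}, we may regard labels as elements of the spaces $E_{jk}^m$.

\begin{Lemma}\label{LMackey}
There are elements $\xi_\bbm\in P(d)^0$ such that the elements $\sM\,\xi_\bbm(\bigotimes b_{rs})\,\sS$, indexed as in {\rm(\ref{EEta})}, form a $\Z$-basis of $P(d)$. In particular, $\Theta$ is injective.
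\end{Lemma}
\begin{proof}
Consider a Mackey layer $(\ga_{rs})$ which contributes to $\eps_\la C_d\eps_\mu$. Every initial sum of a column has $\varphi\le0$, and every row sum has $\varphi=0$. Going down the rows, we get $\varphi(\ga_{rs})=0$ for all $r,s$. So $\ga_{rs}=m_{rs}\de$ for a matrix $\bbm$ as in (\ref{EEta}).

Let $\eps'$ and $\eps''$ be the tensor products of the $\eps_{j_r}^{(m_{rs})}$ in row order and in column order. Put $\xi_\bbm:=\eps'\psi_w\eps''$, where $\psi_w$ generates the layer. It has degree zero since $(\de,\de)=0$. By Lemma~\ref{LRes}, the layer is spanned by elements $\sM b'\psi_wb\,\sS$, with $b,b'$ in tensor products of the $C_{m_{rs}}$. In the layer we may move $b'$ through $\psi_w$. So the layer is spanned by $\sM\xi_\bbm(\bigotimes E_{j_rk_s}^{m_{rs}})\sS$, and our elements span $P(d)$. By Lemma~\ref{LLead}, their number in each degree is the dimension of $P(d)_\Q\cong U(d)$ in that degree. So they form a basis.
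\end{proof}

\begin{Lemma}\label{LDegZero}
We have $\Theta(P(d)^0)=\hT(d)^0$.
\end{Lemma}
\begin{proof}
Taking all $\la_r=1$ in Lemma~\ref{LMackey} gives $e^{\otimes d}C_d\eps_\mu=\hW_d\sigma_\mu$. Hence $\Theta(\eps_\la C_d\eps_\mu)\subseteq\hW_df_\mu$ for every $\la$. So $\Theta(P(d)^0)\subseteq\hT(d)^0$ by Lemma~\ref{LZero}.

For the converse, by Lemmas~\ref{LZero} and \ref{LSM} we need only obtain the crossings with $j\ne k$. Let $v$ transpose two blocks of contents $m\de$ and $n\de$, and put
$$
\xi:=(\eps_k^{(n)}\otimes\eps_j^{(m)})\,\psi_v\,(\eps_j^{(m)}\otimes\eps_k^{(n)}).
$$
The component of $\hT(m+n)^0$ in this position is spanned by the crossing, so $\Theta(\xi)$ is $\rho$ times the crossing for some $\rho\in\Z$. Since $\Theta$ is injective,
$$
(\sigma_k^{(n)}\otimes\sigma_j^{(m)})\,\xi=\rho\,w\,(\sigma_j^{(m)}\otimes\sigma_k^{(n)}),
$$
where $w\in\Si_{m+n}$ is the block transposition. Let $p$ be a prime. Apply the left side to the generator of $C_{m,\F_p}\eps_j^{(m)}\circ C_{n,\F_p}\eps_k^{(n)}$. Modulo lower Mackey layers, we get $\psi_v\otimes(\sigma_j^{(m)}\otimes\sigma_k^{(n)})$, which is non-zero by Lemma~\ref{LFree}. So $p\nmid\rho$, and hence $\rho=\pm1$.
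\end{proof}

\begin{Theorem}\label{TMain}
For every $d\ge0$, we have:
\begin{enumerate}
\item[(i)] $\Theta$ is an isomorphism of graded rings $P(d)\to\hT(d)$, compatible with $\otimes$;
\item[(ii)] the standard elements form a $\Z$-basis of $\hT(d)$, and $\gr\hT(d)=T^A(d)$;
\item[(iii)] $\bigoplus_\la C_d\eps_\la$ is a projective generator for $C_d$. So over any commutative ring, $C_d$ is graded Morita equivalent to $\hT(d)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) The map is injective by Lemma~\ref{LMackey}. By Proposition~\ref{POne} and Lemma~\ref{LDegZero}, its image contains the generators of $\hT(d)$, and it sends the basis of Lemma~\ref{LMackey} into $\hT(d)$.

(ii) For a standard element $\eta$, let $\eta'\in\hT(d)$ be the image of the corresponding basis element from Lemma~\ref{LMackey}. Its filtration degree is at most that of $\eta$. We count dimensions in each degree using Lemma~\ref{LLead}. This shows that the $\eta'$ for which $\eta$ has filtration degree at most $n$ span the $n$th filtered piece of $U(d)$. Being part of a basis of $\hT(d)$, they also span the $n$th filtered piece of $\hT(d)$ over $\Z$. So $\gr\hT(d)$ is spanned by products of elements of $\hT(d)^0$ and leading terms of the standard elements $\bigotimes b_{rs}$. By Lemma~\ref{LLead}, $\gr\hT(d)\subseteq T^A(d)$. The standard elements lie in $\hT(d)$, so equality holds and they form a basis.

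(iii) By (i), Lemma~\ref{LZero} and Theorem~\ref{TKM}, the algebras $P(d)_{\F_p}$ and $C_{d,\F_p}$ have the same number of simple modules. So no simple $C_{d,\F_p}$-module is killed by all the $\eps_\la$. Thus the quotient of $C_d$ by the ideal generated by the $\eps_\la$ vanishes modulo every prime. Its homogeneous components are finitely generated, so it is zero.
\end{proof}

Since $C_d\eps_\la\circ C_{d'}\eps_\mu=C_{d+d'}(\eps_\la\otimes\eps_\mu)$, the equivalences respect induction. In view of Remark~\ref{RWeb}, this proves \cite[Conjecture 1.6.1]{DKM} in every type of rank at least two.

\section{RoCK blocks}

In this section $\La$ is a dominant integral weight of level $\ell=(\La,\de)\ge1$. Let $V$ be the irreducible module of highest weight $\La$ for the affine Lie algebra, with highest weight vector $v$ and contravariant form normalized by $(v,v)=1$. Its set of weights is closed under subtracting $\de$ \cite[Chapter 12]{Kac}. Let $R^\La_\theta$ be the cyclotomic quotient of $R_\theta$.

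We use the categorification theorem of \cite{KK} in the following form. The algebra $R_\theta^\La$ is free over $\Z$, and
\begin{equation}\label{EShap}
\rk1_\bi R^\La_\theta1_{\bi'}=(F_\bi v,F_{\bi'}v),
\end{equation}
where $F_{i_1\cdots i_n}:=F_{i_n}\cdots F_{i_1}$ is a product of Chevalley generators. Over any field, $R^\La_\theta$ has $\dim V_{\La-\theta}$ simple modules. It is a matrix algebra if $\La-\theta$ is {\em extremal}, that is, conjugate to $\La$ under the Weyl group.

\subsection{Idempotent truncation}

\begin{Definition}
Let $\varpi=\La-\omega$ be a weight of $V$, and let $d\ge1$. The pair $(\omega,d)$ is {\em RoCK} if neither $\varpi+\de$ nor any $\varpi-\al-n\de$ with $\al\in\Phi'_+$ and $0\le n<d$ is a weight of $V$.
\end{Definition}

The first condition says that $R_\omega^\La$ is a {\em core block}. Every weight of $V$ has the form $\varpi-d\de$ with $d\ge0$ and $\varpi$ satisfying this condition. All weights have norm at most $(\La,\La)$. So the second condition holds once a translation in the Weyl group makes all $(\varpi,\al_j)$, $j\in J$, sufficiently negative. By \cite{CR,KK}, over a field every non-zero $R^\La_\theta$ is therefore a core block or is derived equivalent to $R^\La_{\omega+d\de}$ for a RoCK pair.

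Fix a RoCK pair, and put
$$
B:=R_\omega^\La,\qquad H_d:=1_{\omega,d\de}R^\La_{\omega+d\de}1_{\omega,d\de},\qquad n_j:=-(\varpi,\al_j).
$$
For $\theta\le d\de$, the second condition shows that the map $R_\theta\to R^\La_{\omega+\theta}$, $b\mapsto1_\omega\otimes b$, factors through $\bar R_\theta$. The pair $(\omega,1)$ is also RoCK.

\begin{Lemma}\label{LOnto}
The homomorphism $B\otimes C_d\to H_d$ is surjective.
\end{Lemma}
\begin{proof}
A Mackey layer other than the identity layer factors through $1_{\omega-\ga,\ga,\ga,d\de-\ga}$ for some $\ga\ne0$. Suppose that this idempotent is non-zero in $H_d$. Then $\varphi(\ga)\le0$, and $1_{\omega-\ga,\ga}\ne0$ in $B$. By (\ref{EShap}), some product of positive root vectors of total weight $\ga$ acts non-trivially on $V_\varpi$. The root vectors for $n\de$ and $n\de-\al$ with $n\ge1$ kill $V_\varpi$, because $\varpi+\de$ and $\varpi-\al$ are not weights. By the PBW theorem, $\ga$ is a sum of roots from $\Phi^>$. So $\varphi(\ga)>0$, a contradiction.
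\end{proof}

\begin{Lemma}\label{LRank}
For $e'=e_{j_1}\otimes\dots\otimes e_{j_d}$ and $e''=e_{k_1}\otimes\dots\otimes e_{k_d}$, we have
$$
\rk e'H_de''=\rk B\cdot\rk e'(A_\ell\wr\Si_d)e''.
$$
\end{Lemma}
\begin{proof}
For $0\le n<d$, the space $V_{\varpi-n\de}$ is killed by all $F_i$ with $i\in J$. So $F_{\bi^j}$ acts on it as
$$
[F_{i_h},[\dots[F_{i_2},F_0]\dots]]=\pm\,\al_j^\vee\otimes t^{-1},
$$
in the loop realization. The adjoint of $\al_j^\vee\otimes t^{-1}$ is $\al_j^\vee\otimes t$, which kills $V_\varpi$. The commutator $[\al_j^\vee\otimes t,\al_k^\vee\otimes t^{-1}]$ acts as $\ell(\al_j,\al_k)$. By (\ref{EShap}),
$$
\rk e'H_de''=\pm\rk B\cdot\ell^d\sum_{w\in\Si_d}\prod_r(\al_{j_r},\al_{k_{w(r)}}).
$$
Now use $(\al_j,\al_k)=\zeta_j\zeta_k\rk e_jZe_k$.
\end{proof}

\subsection{The cyclotomic relation}

For $i\in I$ and $\theta$ of height $n$, put
$$
N_i^\theta(u):=u^{-(\La,\al_i)}\sum_{\bi}\prod_{r=1}^n(u-y_r)^{(\al_i,\al_{i_r})}1_\bi\in R_\theta^\La((u^{-1})).
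$$
Its coefficients are central. Write $\res$ for the coefficient of $u^{-1}$. Over $\Q$, closing the last string gives an $R_\theta^\La$-bimodule map $\tr_i:1_{\theta,\al_i}R^\La_{\theta+\al_i}1_{\theta,\al_i}\to R^\La_\theta$ such that
\begin{equation}\label{EBubble}
\tr_i(y_{n+1}^r1_{\theta,\al_i})=\pm\res u^rN_i^\theta(u)\qquad(r\ge0),
\end{equation}
with a sign independent of $r$. This is the standard formula for dotted bubbles, given by the bubble slide relations. See \cite[Appendix A]{SVV} and \cite[\S2]{BSW}.

Write $N_i:=N_i^\omega$. For $j\in J$ we have $R^\La_{\omega+\al_j}=0$, so $N_j$ is a monic polynomial of degree $n_j$ by (\ref{EBubble}). Let $\mathcal Z\subseteq B$ be the central subring generated by the coefficients of these polynomials.

\begin{Lemma}\label{LThin}
For $j\in J$, the series $q_j(u):=u^\ell N_j'(u)/N_j(u)$ is a polynomial over $\mathcal Z$ of degree less than $\ell$. The element
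$$
\pi_j:=\big(z^\ell-(y-z)\,q_j(z)\big)e_j\in\mathcal Z\otimes A
$$
maps to zero in $H_1$.
\end{Lemma}
\begin{proof}
The series $q_j$ has coefficients in $\mathcal Z$, and $H_1$ is torsion-free, so we may work over $\Q$. Let $\bi^j=i_1\cdots i_h$, and let $\tau:=\tr_{i_1}\cdots\tr_{i_h}:e_jH_1e_j\to B$. By Lemma~\ref{LGen}(i), for $1<r\le h$ the series $N_{i_r}^{\omega+\be_{r-1}}$ acts on $1_\omega\otimes1_{i_1\cdots i_{r-1}}$ as $N_{i_r}(u)(u-z)^{(\be_{r-1},\al_{i_r})}$. Here $z$ is the polynomial generator on the letter $i_1$.

Apply (\ref{EBubble}) and (\ref{EPath}) to a polynomial $g(z,y)$, ignoring signs. The map $\tr_{i_h}$ sends it to $\partial_y(gN_j(y))|_{y=z}$. Each $\tr_{i_r}$ with $1<r<h$ multiplies the result by $N_{i_r}(z)$. Finally, $\tr_0$ takes the residue against $N_0$. Since $\prod_{r=1}^hN_{i_r}=u^{-\ell}$, we get
$$
\tau\big(g_0(z)+(y-z)g_1(z)\big)=\pm\res\big(u^{-\ell}g_1+u^{-2\ell}g_0q_j\big).
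$$
Recall that $(y-z)^2=0$. So the Gram matrix of $\tau$ on the $2\ell$ elements $z^r$ and $(y-z)z^r$, $0\le r<\ell$, is block triangular and invertible over $\mathcal Z$. By Lemma~\ref{LRank}, these elements form a $B$-basis of $e_jH_1e_j$.

Let $q$ be the polynomial part of $q_j$, and put $\pi=z^\ell-(y-z)q(z)$. For all $r\ge0$ we have
$$
\tau(\pi(y-z)z^r)=0,\qquad\tau(\pi z^r)=\pm\res u^{r-\ell}(q_j-q).
$$
The last expression vanishes for $r<\ell$, so $\pi=0$ in $e_jH_1e_j$. Therefore it vanishes for all $r$, which gives $q_j=q$.
\end{proof}

Give $e^{\otimes d}H_{d,\Q}e^{\otimes d}$ the filtration coming from $B\otimes\hW_{d,\Q}$, with $B$ in filtration degree zero. By Lemmas~\ref{LOnto} and \ref{LThin}, its associated graded algebra is a quotient of $B_\Q\otimes(A_\ell\wr\Si_d)$. By Lemma~\ref{LRank},
\begin{equation}\label{EGrThin}
\gr\big(e^{\otimes d}H_{d,\Q}e^{\otimes d}\big)=B_\Q\otimes(A_\ell\wr\Si_d).
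\end{equation}

\begin{Lemma}\label{LSign}
In {\rm(\ref{EXY})} we have $\kappa_j=1$. Hence
$$
\pi_j=\Big(z^\ell-\zeta_jc\,\frac{z^\ell N_j'(z)}{N_j(z)}\Big)e_j.
$$
\end{Lemma}
\begin{proof}
The sign does not depend on $\La$ or $\omega$, so we may choose them. Take $\varpi$ of level one with all $n_k=1$, and let $\La$ be the dominant weight in its orbit. Comparing norms shows that $(\omega,2)$ is RoCK. The weight $\varpi$ is extremal, and so is its reflection $\varpi-2(\de-\al_j)$. So the two corresponding cyclotomic algebras have no non-zero central elements of positive degree. In particular, $N_j=u$, and in each of them the sum of the $y_r$ over the positions of the letter $0$ vanishes. By (\ref{EThXY}), $(z_1+z_2)f_j^{(2)}=0$ in $H_{2,\Q}$.

On the other hand, Lemma~\ref{LThin} gives $z_1=\kappa_j\zeta_jc_1$ on $e_j\otimes e_j$. The relation $s_1z_1-z_2s_1=c_1+c_2$ then gives
$$
(z_1+z_2)f_j^{(2)}=(\kappa_j-1)\zeta_j(c_1+c_2)f_j^{(2)}.
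$$
By (\ref{EGrThin}), $(c_1+c_2)f_j^{(2)}\ne0$, so $\kappa_j=1$.
\end{proof}

Define $\pi_j^{[m]}:=\pi_j^{\otimes m}f_j^{(m)}\in\mathcal Z\otimes U(m)$, in position $(j^{(m)},j^{(m)})$. The tensor power is taken over $\mathcal Z$, and it commutes with $\Si_m$.

\begin{Lemma}\label{LInt}
We have $\pi_j^{[m]}\in\mathcal Z\otimes\hT(m)$.
\end{Lemma}
\begin{proof}
Let $E=\Theta(E_{jj}^m)$. By (\ref{EThXY}), for any polynomial $g$ over $\mathcal Z$, the elements $g(z)^{\otimes m}f_j^{(m)}$ and $g(y)^{\otimes m}f_j^{(m)}$ lie in the commutative ring $\mathcal Z\otimes E$. Put $b:=N_j(y)^{\otimes m}f_j^{(m)}$. Since $\pi_jN_j(y)=z^\ell N_j(z)e_j$, we have $\pi_j^{[m]}b\in\mathcal Z\otimes E$. This ring is free over $\Z$, so it suffices to show that $b$ is not a zero divisor modulo any prime.

The elements of $\mathcal Z$ of positive degree are nilpotent. So $b$ differs from a power of $y^{\otimes m}f_j^{(m)}$ by a nilpotent element. The leading term of $y^{\otimes m}f_j^{(m)}$ is $z^{[m]}$. Multiplication by $z^{[m]}$ raises all exponents in (\ref{ELabel}) by one, so it maps the basis of $\gr E$ injectively into itself. The claim follows.
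\end{proof}

\subsection{Morita equivalence}

Let $\mathcal I$ be the two-sided ideal of $B\otimes\hT(d)$ generated by the elements $\pi_j^{[m]}\otimes f_\la$, where $j\in J$, $1\le m\le d$, and $\la$ is a coloured composition of $d-m$. Put
$$
T^\La_\omega(d):=(B\otimes\hT(d))/\mathcal I.
$$

\begin{Theorem}\label{TRoCK}
Let $(\omega,d)$ be a RoCK pair of level $\ell$. Then:
\begin{enumerate}
\item[(i)] $T^\La_\omega(d)\cong\bigoplus_{\la,\mu}\eps_\la H_d\eps_\mu$, and this algebra is graded Morita equivalent to $H_d$ over any commutative ring;
\item[(ii)] $T_\omega^\La(d)$ is a free $B$-module on the $\ell$-bounded standard elements, and $\gr T_\omega^\La(d)\cong B\otimes T^{A_\ell}(d)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $H':=\bigoplus\eps_\la H_d\eps_\mu$, regraded in the same way as $P(d)$. By Theorem~\ref{TMain} and Lemma~\ref{LOnto}, it is Morita equivalent to $H_d$ and is a quotient of $B\otimes\hT(d)$. By Lemma~\ref{LThin}, the generators of $\mathcal I$ vanish in $H'_\Q$. Since $H'$ is torsion-free, we get a surjection $T^\La_\omega(d)\to H'$.

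The ideal $\gr\mathcal I$ of $B\otimes T^A(d)$ contains the $\ell$th power of the dot on the first strand. Conjugating by crossings, we see that it contains the $\ell$th power of the dot on any strand. So it contains the leading term of every standard element which is not $\ell$-bounded. By Theorem~\ref{TMain}(ii), the $\ell$-bounded standard elements span $T^\La_\omega(d)$ over $B$.

By Lemma~\ref{LFree}, we have $\eps_\la H_{d,\Q}\eps_\mu\cong f_\la H_{d,\Q}f_\mu$. So (\ref{EGrThin}) gives $\rk H'=\rk B\cdot\rk T^{A_\ell}(d)$. Hence the spanning set is a $B$-basis and the surjection is an isomorphism. This also shows that $\gr\mathcal I$ is spanned over $B$ by the leading terms found above.
\end{proof}

\begin{Corollary}
If $\ell=1$, then the whole block $R^\La_{\omega+d\de}$ is graded Morita equivalent to $T^Z(d)$.
\end{Corollary}
\begin{proof}
In level one, $\varpi$ is extremal and $\dim V_{\varpi-d\de}=|\mathcal P_d|$, see \cite[\S\S12.6, 12.13]{Kac}. So $B$ is a matrix algebra. The $1$-bounded standard elements span the subring $T^Z(d)$ of $\hT(d)$, so $T^\La_\omega(d)\cong B\otimes T^Z(d)$. Over every field, this algebra and the block both have $|\mathcal P_d|$ simple modules. Now argue as in Theorem~\ref{TMain}(iii).
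\end{proof}

In type A, this is the main theorem of \cite{EK2}.

\subsection{Examples}

The label $ce_j*ce_j$ equals $2c_1c_2f_j^{(2)}$. By Theorem~\ref{TMain}(ii), the element $c_1c_2f_j^{(2)}$ does not lie in $\hT(2)$, although it defines an endomorphism of $\hW_2f_j^{(2)}$. So the full endomorphism algebra of the permutation modules is the wrong integral form, as was observed in rank one in \cite{MM1}.

Suppose that $\varpi$ is extremal, of any level. Then $B$ is a matrix algebra and $N_j=u^{n_j}$. So $H_d$ is Morita equivalent to the quotient of $\hT(d)$ defined by
$$
\pi_j=z^{\ell-1}(z-n_j\zeta_jc)e_j.
$$

Finally, let $\ell=2$ and let $B$ be any core block. Write $N_j=u^{n_j}-b_ju^{n_j-1}+\cdots$, so that $b_j=\sum_\bi\sum_r(\al_j,\al_{i_r})y_r1_\bi\in B$. Then
$$
\pi_j=\big(z^2-\zeta_jc\,(n_jz+b_j)\big)e_j.
$$
Thus in level two the core block enters the relations only through the integers $n_j$ and the central elements $b_j$ of degree two.

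\end{document}
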